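\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{notation}[lemma]{Notation}
\newtheorem{claim}[lemma]{Claim}

\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\inn}{in}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Qbar}{\overline{\mathbb Q}}

\begin{document}

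\title{Recovering a curve from its tropical ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The tropical ideal of a subscheme of a torus records the valuations of the coefficients of all its equations. We show that an integral curve over a field of mixed characteristic is determined by its tropical ideal, up to isometries of the field and translations of valuation zero. We prove the same for plane curves with smooth tropicalization over any valued field of characteristic zero, and for curves over $\Qbar$, with the trivial valuation, whose tropicalization has a ray of multiplicity one. This identifies the tropical strata of the Hilbert scheme through these curves. For example, the supports of the multiples of a Weierstrass equation over $\Qbar$ determine the minimal polynomial of its $j$-invariant.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a field with a valuation $\val\colon K^*\to\mathbb R$, possibly trivial, and let $T$ be an $n$-dimensional torus over $K$. The \emph{tropicalization} $\trop(I)$ of an ideal $I\subseteq K[x_1^{\pm1},\dots,x_n^{\pm1}]$ is the ideal of tropical polynomials generated by the coefficientwise valuations of the elements of $I$. It is the basic object of tropical scheme theory \cite{GG,MR18}. It determines the Hilbert polynomial \cite{GG} and the tropical variety with its multiplicities \cite{MR20}. The fibers of $I\mapsto\trop(I)$ form the \emph{tropical stratification} of the Hilbert scheme \cite{Sil,MSi}.

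A basic question is how much $\trop(I)$ forgets. For zero-dimensional schemes it forgets a great deal. Maclagan and Silversmith \cite{MSi} showed that the general homogeneous ideal in $K[x,y]$ with a given Hilbert function of finite sum has uniform matroids in all degrees, and that this tropical ideal is realized over every infinite field. Laikin \cite{Lai} showed that the tropical ideal of a scheme of length four need not determine its Betti numbers. For curves, the tropical variety can determine the valuation of the $j$-invariant \cite{KMM}, and the tropical ideal is known to be a finer invariant. Maclagan and Rinc\'on \cite{MR18} use it to distinguish two cubics with the same tropical variety, and unpublished work of Maclagan and Mincheva, reported in \cite{FM}, treats conics.

Two operations clearly preserve $\trop(I)$, and we combine them as follows.

\begin{definition}
Ideals $I$ and $I'$ over valued fields $K$ and $K'$ are \emph{equivalent} if there are isometric embeddings of $K$ and $K'$ into a valued field $L$, and a point $\tau\in T(L)$ with $\val(\tau)=0$, such that $V(I')_L=\tau\cdot V(I)_L$ as schemes.
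\end{definition}

By a \emph{curve} we mean a geometrically integral closed subscheme of $T$ of dimension one that is not a translate of a subtorus. Our first theorem says that the tropical ideal of a $p$-adic curve forgets nothing else.

\begin{theorem}\label{t:padic}
Let $I$ be the ideal of a curve over a valued field $K$ of characteristic zero whose residue field has characteristic $p>0$. Then every ideal $I'$, over any valued field, with $\trop(I')=\trop(I)$ is equivalent to $I$.
\end{theorem}

Nothing is assumed about the singularities, genus, or reduction of the curve, and $I'$ is not assumed to be prime. Our second theorem applies in residue characteristic zero. Recall that a tropical plane curve is \emph{smooth} if it is dual to a unimodular triangulation of the Newton polygon.

\begin{theorem}\label{t:zero}
The conclusion of Theorem~\ref{t:padic} also holds for a curve $X$ in each of the following cases.
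\begin{enumerate}
\item $K$ is any valued field of characteristic zero, $n=2$, and the tropical variety of $X$ is smooth.
\item $K=\Qbar$ has the trivial valuation, and the tropical variety of $X$ has a ray of multiplicity one.
\end{enumerate}
\end{theorem}

In particular the genus, singularities, and graded Betti numbers of these curves are invariants of their tropical ideals. We also obtain a description of their tropical strata.

\begin{corollary}\label{c:strata}
Let $\Hilb$ be a Hilbert scheme of curves in $\mathbb P^n$.
\begin{enumerate}
\item In the Berkovich analytification of $\Hilb$ over $\Q_p$, the fiber of tropicalization through the closure of a curve in $T$ is a single orbit of the affinoid torus $\{\val(\tau)=0\}$.
\item If $X$ is as in Theorem~\ref{t:zero}(2), then the tropical stratum of its closure in $\Hilb(\Qbar)$ is the union of the $T$-orbits of its finitely many Galois conjugates.
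\end{enumerate}
\end{corollary}

\begin{example}
Give $\mathbb C$ the trivial valuation, and let $f=y^2-x^3-ax-b$ with $ab\neq0$. The tropical ideal of $\langle f\rangle$ records only the supports of the multiples of $f$. The edge of the Newton polygon joining $y^2$ to $x^3$ has lattice length one. So for $a,b\in\Qbar$ these supports determine the minimal polynomial of $a^3/b^2$, and hence that of the $j$-invariant.

If instead $a^3/b^2$ is transcendental, the tropical ideal is not realizable over $\Qbar$. Indeed, a realization would contain a polynomial with the support of $f$, and no nonzero polynomial of degree at most one in $y$, so it would be generated by a Weierstrass polynomial. This contradicts Theorem~\ref{t:zero}. Thus, in contrast to \cite{MSi}, the general tropical ideal in this family is attained at no algebraic point.
\end{example}

The proofs start from a Toeplitz matrix attached to a monomial projection of the curve. We use its minors to carry out arithmetic on the coefficients of $I$, in the tradition of von Staudt and Mn\"ev \cite{Mnev}, with a group of cross ratios modeled on the Tutte group of \cite{DW}. The obstacle is that the matrix is indexed by a line, so there is no room for independent computations side by side. We instead store intermediate results in the poles of the symbol of the matrix. Reading them back requires the shift operator to return near its starting point. In mixed characteristic this follows from $p^N\to0$. In residue characteristic zero we build an inverse to the shift, using an averaging idea from the inverse-free Solovay--Kitaev theorems of \cite{SCHL,BO}.

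The paper is organized as follows. Section~\ref{s:toeplitz} introduces the Toeplitz matrix. In Section~\ref{s:recurrent} we give a criterion for a curve to be determined by its tropical ideal, and prove Theorem~\ref{t:padic}. Section~\ref{s:zero} contains the proofs of Theorem~\ref{t:zero} and Corollary~\ref{c:strata}, and a discussion of the cases that we leave open.

\section{The Toeplitz matrix of a curve}\label{s:toeplitz}

In this section we attach to a curve a family of rational functions of one variable, and show that $\trop(I)$ determines the valuations of the minors of their Toeplitz matrix.

\subsection{Conventions}\label{ss:conv}
Fix a curve $X=V(I)$ over a field $K$ of characteristic zero, and an ideal $I'$ over $K'$ with $\trop(I')=\trop(I)$. Let $A$ and $A'$ be the quotient rings, and let $F$ be the fraction field of $A$. A prime on any object denotes its counterpart for $I'$. We write $|\cdot|=e^{-\val}$, and call elements of valuation zero \emph{units}.

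The hypothesis says that $I$ and $I'$ define the same valuated matroid on each finite set of monomials \cite[\S2]{MR18}. Thus the same sets of monomials are linearly independent in $A$ and in $A'$, and the determinant relating two monomial bases of a subspace has the same valuation for $A$ and for $A'$.

Extending the fields, we assume that they are algebraically closed and that $\val(K)\subseteq\val(K')$. We may then translate $X$ by any point, provided we translate $V(I')$ by a point of the same valuation. It suffices to prove that $V(I')_L=\tau X_L$ for some $\tau$. Indeed, $\val(\tau)$ is then orthogonal to the difference of any two exponents of a polynomial of minimal support in $I$. These differences span $\Q^n$, as $X$ is not stable under a one-dimensional subtorus, so $\val(\tau)=0$.

A \emph{puncture} is a point $P$ of the smooth projective model of $X$ at which the functional $v_P(u)=\ord_P(x^u)$ on $\Z^n$ is nonzero. The $v_P$ are not all proportional, since $X$ is not a translate of a subtorus.

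\begin{notation}\label{n:symbols}
Let $y$ be a monomial that is nonconstant on $X$, and let $U$ be either $\Z^n$ or the set of lattice points in a closed rational half-space bounded by a hyperplane through $0$. Let $\Sigma$ be the set of values $y(P)\in K^*$ at punctures $P$ where some $x^u$ with $u\in U$ has a pole. We always choose $y$ and $U$ so that $\Sigma\ne\emptyset$.

Choose monomials $w_1=1,w_2,\dots,w_\delta$ forming a basis of $F$ over $K(y)$, and let $\lambda\colon F\to K(y)$ be the coefficient of $w_1$. Set $a_u=\lambda(x^u)$. We expand rational functions in $K((y))$, and write $[y^s]$ for the coefficient of $y^s$.
\end{notation}

The $w_i$ are also a basis of $A'\otimes_{K'[y^{\pm1}]}K'(y)$, since this is a statement about independence of sets of monomials. So $a'_u\in K'(y)$ is defined in the same way.

\subsection{Minors}
A \emph{knot} is an integer $t$, thought of as the monomial $y^t$. For a set $J$ of knots, $K^J$ is the space of Laurent polynomials supported on $J$. A \emph{test} is a pair $(u,s)\in U\times\Z$, located at position $s$. Its \emph{value} on $c\in K[y^{\pm1}]$ is $[y^s](a_uc)$, and $c$ \emph{passes} the test if this is zero. Let $G$ be the matrix with rows indexed by tests, columns indexed by knots, and entries $[y^{s-t}]a_u$.

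\begin{lemma}\label{l:minors}
Corresponding minors of $G$ and $G'$ have the same valuation.
\end{lemma}

\begin{proof}
Fix a set $C$ of tests and a set $J$ of knots of the same size. Represent $(u,s)\in C$ by the monomial $x^uy^{-s}$, and $t\in J$ by $y^{-t}$. The functionals $\epsilon_t(h)=[y^{-t}]\lambda(h)$ for $t\in J$ are dual to the monomials of $J$, and their values on $C$ are the entries of $G_{C,J}$.

Let $Z$ consist of the monomials $y^kw_i$ not in $J$, and the monomials $y^kh$ with $h\in C$ and $k\geq k_0$. For $k_0$ large, all $\epsilon_t$ and $\epsilon_t'$ with $t\in J$ vanish on $Z$. For $h\in C$ choose $D\in K[y]$ with $D(0)=1$ such that $Dh$ is in the span of the $y^kw_i$. Since $1\in\langle D,y^{k_0}\rangle$, the monomial $h$ lies in the span of $Z\cup J$. Hence there is a finite independent set $Z_0\subseteq Z$ with $C$ in the span of $Z_0\cup J$, and the same then holds in $A'$. Up to sign, $\det G_{C,J}$ and $\det G'_{C,J}$ are the determinants expressing $Z_0\cup C$ in the basis $Z_0\cup J$.
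\end{proof}

\subsection{Poles and guards}

\begin{lemma}\label{l:poles}
Only finitely many $\rho\in K^*$ are poles of some $a_u$ with $u\in U$. The orders of these poles at $\rho$ are unbounded if and only if $\rho\in\Sigma$.
\end{lemma}

\begin{proof}
Write $\lambda(h)=\Tr_{F/K(y)}(\alpha h)$ with $\alpha\in F^*$. The pole order of $a_u$ at $\rho$ is at most the largest pole order of $\alpha x^u$ at a point over $\rho$. This gives the first claim, and boundedness for $\rho\notin\Sigma$.

Conversely, suppose the orders are bounded. Choose a basis of $F$ consisting of monomials $x^{u_i}$ with $u_i\in U$. The functions $\lambda(x^ux^{u_i})$ have bounded poles at $\rho$, so all $x^u$ with $u\in U$ lie in one finitely generated module over the local ring at $\rho$. They therefore have bounded poles over $\rho$. Taking powers shows that they have no poles there.
\end{proof}

For a finite set $U_0\subseteq U$, the \emph{denominator} of $U_0$ is the polynomial $D$ with $D(0)=1$ that generates the ideal of all $c\in K[y^{\pm1}]$ such that $a_uc\in K[y^{\pm1}]$ for every $u\in U_0$. We write $d=\deg D$.

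\begin{lemma}\label{l:guard}
We have $\deg D'=d$. There is a set of $d$ tests that a polynomial supported in $(-\infty,0]$ passes exactly when it is divisible by $D$. The same tests detect divisibility by $D'$ over $K'$.
\end{lemma}

\begin{proof}
For $s_0$ large, such a polynomial passes all tests $(u,s)$ with $u\in U_0$ and $s\ge s_0$ exactly when it is divisible by $D$, and likewise for $D'$. The corresponding submatrices of $G$ and $G'$ thus have ranks $d$ and $\deg D'$. Choose a basis of rows and apply Lemma~\ref{l:minors}.
\end{proof}

We call any translate of this set of tests a \emph{guard}. The following facts will be used constantly. A test is unaffected by knots far to its right. A test $(u,s)$ with $u\in U_0$ is also unaffected by a multiple of $D$ supported far to its left. Finally, $d$ consecutive knots followed by a guard correct any earlier polynomial to a multiple of $D$ in exactly one way.

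\section{Recurrent curves}\label{s:recurrent}

In this section we isolate a property of $G$ that forces $I'$ to be equivalent to $I$, and verify it in mixed characteristic. Informally, it says that polynomials supported far apart can be added as if they were supported in the same place.

\begin{definition}\label{d:recurrent}
The curve $X$ is \emph{recurrent} if the following holds for some choice in Notation~\ref{n:symbols}. Given finite sets $J$ of knots and $C$ of tests, $r\geq1$, and $\varepsilon>0$, there are integers $q_0,\dots,q_r$, sets $J^*$ and $C^*$ of \emph{auxiliary} knots and tests, and $|J|$ \emph{final} tests, with these properties. The sets $J+q_\sigma$ and $J^*$ are disjoint, and $G_{C^*,J^*}$ is square and invertible. For $c_0,\dots,c_r\in K^J$, let $c$ be the unique element of $\sum_\sigma y^{q_\sigma}c_\sigma+K^{J^*}$ that passes the auxiliary tests. Then:
\begin{itemize}
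\item[(R1)] For $(u,s)\in C$, the value of $(u,s+q_\sigma)$ on $c$ equals the value of $(u,s)$ on $c_\sigma$. The same holds over $K'$.
\item[(R2)] The vector of values of the final tests on $c$ is $\sum_\sigma B_\sigma c_\sigma$, where $B_0$ is invertible and each $B_0^{-1}B_\sigma$ is a nonzero scalar multiple of a matrix within $\varepsilon$ of the identity.
\end{itemize}
\end{definition}

We refer to the translate of $(J,C)$ by $q_\sigma$ as \emph{station} $\sigma$.

\begin{theorem}\label{t:criterion}
If $X$ is recurrent, then $I'$ is equivalent to $I$.
\end{theorem}

The next three subsections prove this, so we assume in them that $X$ is recurrent.

\subsection{Cramer vectors}
Given a set $J_1$ of knots and a set $C_1$ of $|J_1|-1$ tests, the signed maximal minors of $G_{C_1,J_1}$ are the coefficients of a polynomial $c\in K^{J_1}$. If $c\neq0$ we call it a \emph{Cramer vector}. By Lemma~\ref{l:minors}, $c$ and $c'$ have coefficients of the same valuations. Monomials are Cramer vectors, and so are translates of Cramer vectors.

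\begin{lemma}\label{l:cramer}
If $c_1,\dots,c_r$ are Cramer vectors supported in a set $J$ of size $r$, then $\val\det(c_1,\dots,c_r)=\val\det(c'_1,\dots,c'_r)$.
\end{lemma}

\begin{proof}
Enlarging $J$ and adding monomials to the list, we may assume that $r\geq2$ and that $J$ contains all knots used to define the $c_i$. Let $C$ contain all the tests used, and apply Definition~\ref{d:recurrent} with $\varepsilon\to0$.

The map from $(c_0,\dots,c_r)$ in that definition to the values of the station tests and final tests is a Schur complement in $G$. Its minors are ratios of minors of $G$, so they have the same valuations as their counterparts. In particular $B_0'$ is invertible. Let $T_\sigma$ be $B_0^{-1}B_\sigma$ divided by its first diagonal entry. Then $T_\sigma\to1$, and corresponding entries of $T_\sigma$ and $T'_\sigma$ have the same valuation. Thus $T'_\sigma$ is a diagonal matrix of units plus $o(1)$.

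Let $\sigma_1,\dots,\sigma_r$ be distinct stations, and let $e_1,\dots,e_r$ be Cramer vectors defined by knots in $J$ and tests in $C$. Consider the minor that uses the final tests and, at station $\sigma_i$, the knots and tests defining $e_i$. By (R1) and Laplace expansion it is $\pm\det(B_{\sigma_1}e_1,\dots,B_{\sigma_r}e_r)$. Hence
\begin{equation}\label{e:T}
\val\det(T_{\sigma_1}e_1,\dots,T_{\sigma_r}e_r)=\val\det(T'_{\sigma_1}e'_1,\dots,T'_{\sigma_r}e'_r).
\end{equation}

Fix $\sigma\geq1$ and distinct $t_1,t_2\in\supp c_\sigma$. Apply \eqref{e:T} with $c_\sigma$ at stations $0$ and $\sigma$, and the monomials $y^t$ for $t\in J\setminus\{t_1,t_2\}$ at other stations. The left determinant tends to zero. Up to $o(1)$, the right one is a unit times a fixed nonzero constant times the difference of the diagonal entries of $T'_\sigma$ at $t_1$ and $t_2$. So this difference tends to zero, and $T'_\sigma c'_\sigma$ is a unit multiple of $c'_\sigma$ plus $o(1)$. Now apply \eqref{e:T} with $c_\sigma$ at station $\sigma$ for $1\le\sigma\le r$, and take the limit.
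\end{proof}

\subsection{Recovering the field}
Let $c=\sum c(t)y^t$ be a Cramer vector. For distinct $t_1,t_2\in\supp c$, the \emph{step} from $t_1$ to $t_2$ is the triple
\[
\bigl(t_2-t_1,\ -c(t_1)/c(t_2),\ -c'(t_1)/c'(t_2)\bigr)\in\Z\times K^*\times K'^*.
\]
The inverse of a step is a step. Let $\Theta$ be the group generated by the steps. We call the first coordinate $|\theta|$ of $\theta\in\Theta$ its \emph{displacement}, and let $\theta$ act on $K\times K'$ through the other two coordinates, which have equal valuations. Let $\Theta_0\subseteq K^*\times K'^*$ be the subgroup of displacement zero.

Since $\Sigma\neq\emptyset$, Lemma~\ref{l:poles} supplies two kinds of Cramer vectors. First, some $a_u$ has infinitely many nonzero coefficients, so one test and two knots give binomials with arbitrarily large displacement. Second, some denominator $D$ has a repeated nonzero root, and so has at least three terms. A multiple of $D$ by a scalar is a Cramer vector, defined by $d+1$ consecutive knots and a guard. The product of the steps around three of its terms is $(-1,-1)\in\Theta_0$.

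\begin{proposition}\label{p:field}
Every element $(\xi,\xi')$ of the subring of $K\times K'$ generated by $\Theta_0$ satisfies $\val(\xi)=\val(\xi')$.
\end{proposition}

\begin{proof}
A \emph{program} consists of distinct positions $t_0=0,t_1,\dots,t_k$ and Cramer vectors $c_1,\dots,c_k$ with $t_i\in\supp c_i\subseteq\{t_0,\dots,t_i\}$. There is a unique linear functional $\psi$ on the span of the $y^{t_i}$ with $\psi(1)=1$ and $\psi(c_i)=0$. The \emph{output} at a position $t$ is $(\psi(y^t),\psi'(y^t))$. Since
\[
\psi(y^t)=\det(y^t,c_1,\dots,c_k)/\det(1,c_1,\dots,c_k),
\]
Lemma~\ref{l:cramer} shows that the two coordinates of an output have the same valuation.

Appending a monomial sets the output at an unused position to zero. We can perform a step $\theta$ from a used position $t$ by translating its Cramer vector, setting the outputs at its other terms to zero, and appending it. The output at $t+|\theta|$ is then $\theta$ times the output at $t$. This only requires the new positions to be unused.

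\begin{claim}\label{cl:transport}
Let $\theta\in\Theta$, and suppose that $t$ is used and $t+|\theta|$ is not. Then the program can be extended so that the output at $t+|\theta|$ is $\theta$ times the output at $t$. The other new positions can be chosen outside any given finite set.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:transport}]
Write $\theta=\theta_1\cdots\theta_k$ as a product of steps, and choose binomial steps with $0\ll|\eta_0|\ll\dots\ll|\eta_k|$. Perform
$\eta_0,\theta_1,\eta_1,\dots,\theta_k,\eta_k,\eta_0^{-1},\dots,\eta_k^{-1}$
in this order. The intermediate positions lie in bounded clusters around the nonempty initial sums and the proper nonempty final sums of the $|\eta_i|$. These clusters are far from each other and from the origin.
\end{proof}

Say that a program \emph{computes} $\zeta\in K\times K'$ if its output at $|\theta|$ is $\theta\zeta$ for some $\theta\in\Theta$. Every program computes every $\zeta\in\Theta_0$, by taking $\theta=\zeta^{-1}$.

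Suppose a program computes $\zeta_1$ and $\zeta_2$. Take a Cramer vector $c$ with three terms at $t_1,t_2,t_3$, translated so that its support is unused and $t_3=|\theta|$ for some $\theta\in\Theta$. Let $\theta_i$ be its step from $t_i$ to $t_3$. By Claim~\ref{cl:transport} we can arrange that the output at $t_i$ is $\theta\theta_i^{-1}\zeta_i$ for $i=1,2$, without using the rest of $\supp c$. Set the outputs on $\supp c\setminus\{t_1,t_2,t_3\}$ to zero, and append $c$. The output at $t_3$ is $\theta(\zeta_1+\zeta_2)$.

Thus every finite sum of elements of $\Theta_0$ is computed by some program. As $(-1,-1)\in\Theta_0$, these sums form the subring in question.
\end{proof}

\subsection{Proof of Theorem~\ref{t:criterion}}
By Proposition~\ref{p:field}, the subring generated by $\Theta_0$ defines an isometric isomorphism between subfields of $K$ and $K'$. Embed $K$ and $K'$ isometrically into an algebraically closed valued field $L$, compatibly with this isomorphism. This is possible because the completed tensor product over the common subfield is a nonzero Banach ring, and so has a nonempty spectrum \cite[Theorem 1.2.1]{Ber}.

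The ratio of the last two coordinates is now a character of $\Theta$ that is trivial on $\Theta_0$, and so is a character of the displacement. Applying this to the binomial steps gives $\kappa\in L^*$ such that
\begin{equation}\label{e:prop}
a'_u(y)\in L^*\cdot a_u(\kappa y)\qquad\text{for all }u\in U.
\end{equation}

Let $\Omega$ be the algebraic closure of $L(y)$, with the derivation $\partial=d/dy$. Decomposing finite-dimensional $\Omega$-algebras into local factors, we can write
\[
a_u(\kappa y)=\sum_i\alpha_i(u)Q_i^u,\qquad a'_u(y)=\sum_i\alpha'_i(u)Q_i'^{\,u}\qquad(u\in\Z^n).
\]
Here the $\alpha_i$ and $\alpha'_i$ are polynomials with coefficients in $\Omega$, the $Q_i\in X(\Omega)$ are generic points of $X_L$, and the $Q'_i$ are $\Omega$-points of $V(I')$. By \eqref{e:prop} the Wronskian of these two functions of $y$ vanishes for $u\in U$. It is an exponential polynomial in $u$, so it vanishes for all $u$.

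Choose $m\geq1$ so that the $Q_i^m$ and $Q_i'^{\,m}$ generate a torsion-free group, and order this group. Restrict to $u\in m\Z^n$, and collect terms with equal $m$th powers. Neither sum is identically zero, since $a_0=a'_0=1$. Let $\alpha(u)Q^u$ and $\alpha'(u)Q'^{\,u}$ be the nonzero terms with the largest $Q^m$ and $Q'^{\,m}$. The coefficient of $(QQ')^u$ in the Wronskian is
\[
\alpha\alpha'\sum_{k=1}^nu_k\frac{\partial\tau_k}{\tau_k}+\alpha\,\partial\alpha'-\alpha'\,\partial\alpha,\qquad\text{where }\tau=Q'/Q\in T(\Omega).
\]
Its part of degree $\deg\alpha+\deg\alpha'+1$ in $u$ must vanish, so $\partial\tau=0$ and $\tau\in T(L)$.

Thus $V(I')_L$ contains the generic point $\tau Q$ of $\tau X_L$, and $I'_L$ is contained in the ideal of $\tau X_L$. These two ideals meet the span of each finite set of monomials in subspaces of the same dimension, so they are equal. By Section~\ref{ss:conv} this completes the proof.\qed

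\subsection{Proof of Theorem~\ref{t:padic}}\label{ss:padic}
We show that $X$ is recurrent. Take $U=\Z^n$, and choose punctures $P_1,P_2$ and a monomial $y$ with $\ord_{P_1}y=0\neq\ord_{P_2}y$. After translating $X$, we may assume that $\min_{\rho\in\Sigma}|\rho|=1$. Let $\rho_1,\dots,\rho_m\in\Sigma$ represent the distinct residue classes of the units in $\Sigma$.

Fix $J$, $C$, and $r$. By Lemma~\ref{l:poles} we can choose a finite set $U_0$, containing every $u$ that occurs in $C$, whose denominator $D$ has the property that all poles of all $Da_u$ in $K^*$ lie in $\Sigma$. Follow each station by $d$ consecutive auxiliary knots, out of the range of $C$, and then by a guard. If the stations are far apart, then the part of $c$ to the left of each station is a multiple of $D$, and likewise for $D'$. This gives (R1). Station $\sigma$ contributes $y^{q_\sigma}\hat c_\sigma$, where $c\mapsto\hat c$ is a fixed injective linear map from $K^J$ to $\langle D\rangle$.

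For $c\in K^J$ and $s\gg0$ we have $[y^s](a_u\hat c)=\sum_{\rho\in\Sigma}g_\rho(s)\rho^{-s}$, where the polynomial $g_\rho$ is nonzero exactly when $a_u\hat c$ has a pole at $\rho$. For any $s\in\Z$, let $\beta_i(u,s;c)$ be the sum of the terms $g_\rho(s)\rho^{-s}$ for which $\rho$ is a unit with the same residue as $\rho_i$. Let $q=p^N$ with $N\to\infty$. Then $q\to0$ in $K$. Also $(\rho/\rho_i)^q\to1$ for these $\rho$, while $\rho^{-q}\to0$ if $|\rho|>1$. So for a fixed integer $k\geq1$, the value of the test $(u,s)$ on $y^{-qk}\hat c$ is
\begin{equation}\label{e:limit}
\sum_{i=1}^m\rho_i^{-qk}\beta_i(u,s;c)+o(1).
\end{equation}

Suppose $c^{(1)},\dots,c^{(m)}\in K^J$ satisfy $\sum_i\beta_i(u,s;c^{(i)})=0$ for all $u$ and $s$. Then no $a_u\hat c^{(i)}$ has a pole at $\rho_i$, so $c^{(i)}=0$ by Lemma~\ref{l:poles}. We can therefore fix $m|J|$ tests for which these functionals define an invertible map $B$ on $K^J\otimes K^m$. With $\omega_k=(\rho_i^{-qk})_i$, formula \eqref{e:limit} says that these tests send $y^{-qk}\hat c$ to $B(c\otimes\omega_k)+o(1)$.

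Consider the matrix with columns $(\rho_i^{-k})_i$ for $k=1,\dots,m-1$ and one further value of $k$. By the Vandermonde determinant, it is invertible over the residue field for at least one among any $m$ consecutive further values. Fix distinct such values $k_0,\dots,k_r\geq m$. Since the $q$th power map is an automorphism of the residue field, each matrix $W_\sigma=(\omega_1,\dots,\omega_{m-1},\omega_{k_\sigma})$ is invertible over the valuation ring.

Put $q_\sigma=-qk_\sigma$. Add $m-1$ spare copies of $J$ at $-q,\dots,-(m-1)q$, each followed by $d$ knots and a guard, and declare all of these auxiliary. The spare copies together with station $\sigma$ are sent by our $m|J|$ tests to $B(1\otimes W_\sigma)+o(1)$, which is invertible for large $N$. Declare auxiliary $(m-1)|J|$ of the tests that are independent on the spare copies, and let the remaining $|J|$ be final. Then $B_0$ is invertible, and $B_0^{-1}B_\sigma$ is the last block of $1\otimes W_0^{-1}\omega_{k_\sigma}+o(1)$. This block is the unit $\det W_\sigma/\det W_0$ times the identity, plus $o(1)$. So (R2) holds for large $N$, and Theorem~\ref{t:criterion} applies.\qed

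\section{Residue characteristic zero}\label{s:zero}

In this section we prove Theorem~\ref{t:zero}. Powers of $y$ no longer accumulate at $1$, so we use auxiliary knots and tests to undo the shift. We first do this in a model with a single pole.

\subsection{Devices}
Let $E$ be a field of characteristic zero, and set $z=1-y$. Suppose that for each $k\geq1$ we are given a linear functional $\varphi_k$ on $E[y^{\pm1}]$ that vanishes on $\langle z^k\rangle$ but not on $z^{k-1}$. Write $H_{j,\nu}=\langle z^j\rangle/\langle z^\nu\rangle$, and fix a spacing $\Delta\geq1$.

A \emph{word} is a finite sequence of letters at increasing integer positions, starting at or after $\Delta$, with gaps of at least $\Delta$. It acts from left to right on a \emph{state} $c\in E[y^{\pm1}]$. A letter is either a knot at $t$, which adds an undetermined multiple of $y^t$ to the state, or a test of \emph{depth} $k$ at $s$, which imposes $\varphi_k(y^{-s}c)=0$. Note that consecutive tests of depths $1,\dots,j$ impose exactly $c\in\langle z^j\rangle$.

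\begin{definition}
Let $1\le j<\nu$. A \emph{$(j,\nu)$-device} is a word with as many knots as tests, all of depth at most $\nu$, with the following properties. For each initial state in $\langle z^j\rangle$ there is exactly one choice of knot coefficients that passes the tests; the final state lies in $\langle z^j\rangle$; and the induced map $g$ on $H_{j,\nu}$ is invertible. For any $\ell\geq0$ that is at least the position of every letter, we call $y^{-\ell}g$ a \emph{transfer map} of the device, of length $\ell$.
\end{definition}

Concatenation of devices composes transfer maps. So the transfer maps form a monoid $S_{j,\nu}\subseteq\GL(H_{j,\nu})$, and the empty word shows that $y^{-1}\in S_{j,\nu}$. Our aim is to show that $y\in S_{j,\nu}$. We call the elements of $\Gamma_j=S_{j,j+1}\subseteq E^*$ \emph{gains}.

A \emph{pulse of order $i$} is a word with one more knot than tests, all of depth at most $i$, whose effect on a state in $\langle z^i\rangle$ is to add an undetermined multiple of a fixed polynomial $\kappa\in\Q[y^{\pm1}]$ with $\kappa\equiv z^i\bmod z^{i+1}$. An example is given by $i+1$ knots followed by tests of depths $1,\dots,i$.

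\begin{example}\label{x:basic}
Take a pulse $\kappa$ of order $j-1$, a test $\varphi=\varphi_\nu(y^{-s}\,\cdot\,)$, a translate $y^t\kappa$ of the same pulse, and a test of depth $j$. Then
\[
g(c)=c-\frac{\varphi(c)}{\varphi(\kappa)}(1-y^t)\kappa,\qquad\det g=\frac{\varphi(y^t\kappa)}{\varphi(\kappa)}.
\]
The function $t\mapsto\varphi(y^t\kappa)$ is a polynomial of degree $\nu-j$, so this word is a $(j,\nu)$-device when both pulses are far from $s$. If $\nu\geq j+2$, then $g$ moves the line spanned by $z^{\nu-1}$.
\end{example}

The next lemma is an algebraic form of the averaging argument in \cite{SCHL,BO}.

\begin{lemma}\label{l:twirl}
Let $\mathcal N$ be an abelian normal subgroup, written additively, of a group $\mathcal G$. Let $S\subseteq\mathcal G$ be a monoid whose image in $\mathcal G/\mathcal N$ is a group. Suppose there are $h_1=1,h_2,\dots,h_k\in S$ with $\sum_ih_i\xi h_i^{-1}=0$ for all $\xi\in\mathcal N$. Then $S$ is a group.
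\end{lemma}

\begin{proof}
For $h\in S$ choose $h^-\in S$ with $hh^-\in\mathcal N$. If $\xi\in S\cap\mathcal N$, then $h_i\xi h_i^-=h_i\xi h_i^{-1}+h_ih_i^-$ lies in $S\cap\mathcal N$. Summing over $i\geq2$ gives $\eta-\xi\in S\cap\mathcal N$, where $\eta=\sum_{i\ge2}h_ih_i^-\in S\cap\mathcal N$ is independent of $\xi$. Replacing $\xi$ by $\xi+\eta$ gives $-\xi\in S$. So each $hh^-$, and hence each $h$, is invertible in $S$.
\end{proof}

A $(j,\nu)$-device is also a $(j,\nu+1)$-device, whose transfer maps fix $b=z^\nu$. Let $\widetilde S\subseteq S_{j,\nu+1}$ be the monoid of these maps. It surjects onto $S_{j,\nu}$, with kernel $\mathcal T\subseteq\Hom(H_{j,\nu},Eb)$.

\begin{lemma}\label{l:lift}
Suppose that $S_{j,\nu}$ is a group containing a negative integer $-q$. Then $\widetilde S$ is a group, and $\mathcal T$ is a nonzero subgroup stable under $S_{j,\nu}$.
\end{lemma}

\begin{proof}
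A lift of $-1/q$ acts on $\Hom(H_{j,\nu},Eb)$ by $-q$. Apply Lemma~\ref{l:twirl} to this lift and $q$ copies of the identity. If $\mathcal T$ were zero, the lift would commute with $y^{-1}$, and one of its eigenspaces would be a $y$-stable complement to $Eb$. This is impossible, as $y$ acts on $H_{j,\nu+1}$ by a single Jordan block.
\end{proof}

\begin{proposition}\label{p:GL}
If $\Gamma_j=E^*$, then $S_{j,\nu}=\GL(H_{j,\nu})$ for all $\nu>j$.
\end{proposition}

\begin{proof}
Suppose this holds for $\nu$. By Lemma~\ref{l:lift}, $\mathcal T$ is all of $\Hom(H_{j,\nu},Eb)$, so $\widetilde S$ is the full stabilizer of $b$. This stabilizer is transitive on vectors outside $Eb$. By Example~\ref{x:basic} there is $h\in S_{j,\nu+1}$ with $hb\notin Eb$, and $\widetilde Sh\widetilde S$ then consists of all automorphisms that move $Eb$. Every other automorphism is a product of two of these.
\end{proof}

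\begin{example}\label{x:pascal}
Let $E=\Q$ and $\varphi_k(c)=-\Res_{y=1}cz^{-k}\,dy/y$. Then $\varphi_2(y^t)=1-t$, so for $(j,\nu)=(1,2)$ the gains in Example~\ref{x:basic} include all negative rational numbers. Thus $S_{1,\nu}=\GL(H_{1,\nu})$ for all $\nu$ and $\Delta$.
\end{example}

\subsection{Gains over a number field}

\begin{proposition}\label{p:number}
Suppose that $\varphi_k(z^{k-1})=1$ for all $k$, and that $E$ is a number field generated by the values of the $\varphi_k$ on $\Q[y^{\pm1}]$. Then there is $j$, independent of $\Delta$, with $\Gamma_j=E^*$.
\end{proposition}

\begin{proof}
Let $E_j$ be the subfield generated by $\Gamma_j$, and let $\mathcal O$ be the ring of integers of $E$.

\emph{Step 1: $\varphi_{j+1}$ is defined over $E_j$.} Consider a knot at $t$, a test of depth $j+1$ at $s$, then $j$ knots, and tests of depths $1,\dots,j$. Modulo $z^{j+1}$ and the last $j$ knots we have $y^t\equiv\varrho z^j$ with $\varrho\in\Q^*$. Unless $\varphi_{j+1}(y^{t-s})$ is $0$ or $\varrho$, this word is a device with gain $1-\varrho/\varphi_{j+1}(y^{t-s})$. So $\varphi_{j+1}(y^{t-s})\in E_j$ whenever $s-t\geq\Delta$, and these monomials span $\Q[y^{\pm1}]/\langle z^{j+1}\rangle$.

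\emph{Step 2: passing from $\Gamma_j$ to $\Gamma_{j+1}$.} Use the basis $v=z^j$, $b=z^{j+1}$ of $H_{j,j+2}$. A transfer map of a $(j,j+1)$-device acts by $b\mapsto b$ and $v\mapsto\mu v+\gamma b$, where $\mu$ is its gain. We call $\gamma$ its \emph{offset}. The map $y^{-1}$ has gain $1$ and offset $1$.

Concatenate a pulse of order $j$, a device with gain $\mu_1$ and offset $\gamma_1$, a test of depth $j+2$, a device with gain $\mu_2$ and offset $\gamma_2$, a second pulse of order $j$, and a test of depth $j+1$. Write the first pulse as $v+\chi_1b$, with positions measured from the start of the first device. Write the second as $v+\chi_2b$, with positions measured from the end of the second device. Put the middle test $\Delta$ after the end of the first device, start the second device there, and let $\phi=\varphi_{j+2}(y^{-\Delta}v)$.

On the initial state $b$, the middle test forces the coefficient of the first pulse to be $-1/(\mu_1\phi+\chi_1+\gamma_1)$. Following the state to the end, we get a $(j+1,j+2)$-device with gain
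\begin{equation}\label{e:gain}
\mu_1\,\frac{\phi-\Delta+\mu_2\chi_2-\gamma_2}{\mu_1\phi+\chi_1+\gamma_1},
\end{equation}
provided that the numerator and denominator are nonzero.

\emph{Step 3: the offsets fill a coset of a lattice.} Placing the two pulses of Example~\ref{x:basic} symmetrically and far from the test gives $\mu_0\in\Gamma_j$ with all conjugates close to $-1$. Its minimal polynomial, of degree $e$ say, has positive coefficients.

Choose a sequence of devices whose gains have partial products $\pi_0=1,\pi_1,\dots,\pi_k$ that span $E_j$ over $\Q$, and such that each $\pi_i$ belongs to a run $\pi,\pi\mu_0,\dots,\pi\mu_0^e$ in this list. This is possible because $\pi\Gamma_j$ spans $E_j$ for every $\pi\in\Gamma_j$. Each $\pi_i$ occurs in a relation with positive integer coefficients, so the nonnegative integer combinations of the $\pi_i$ form a lattice $\Lambda$ of full rank in $E_j$, with $1\in\Lambda$. Inserting $y^{-e_i}$ after the $i$th device leaves the gain unchanged and adds $e_i\pi_i$ to the offset. By \eqref{e:gain} there are $\mu,\alpha_1,\alpha_2\in E^*$ such that $\Gamma_{j+1}$ contains every well-defined nonzero element
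\begin{equation}\label{e:lattice}
\mu(\alpha_2+\lambda_2)/(\alpha_1+\lambda_1),\qquad\lambda_1,\lambda_2\in\Lambda.
\end{equation}

Ratios of differences of these elements show that $E_j\subseteq E_{j+1}$. By Step 1, $E_j=E$ as soon as the values of $\varphi_1,\dots,\varphi_{j+1}$ generate $E$. Fix such a $j\geq2$, which does not depend on $\Delta$.

Choose an integer $m\geq2$ with $m\alpha_i\mathcal O\subseteq\Lambda$ for $i=1,2$. Let $\mathcal O_{(m)}$ be obtained by inverting the integers prime to $m$. Every element of the group $\mathcal U=1+m\mathcal O_{(m)}$ is a ratio of two elements of $1+m\mathcal O$. So \eqref{e:lattice} shows that $\Gamma_{j+1}$ contains a coset $\alpha\,\mathcal U$.

\emph{Step 4: $\Gamma_{j+1}$ is a group.} Give $E$ the topology defined by the primes dividing $m$, in which $\mathcal U$ is open. Take a $(j+1,j+2)$-device with gain $\mu$, and append $j+1$ knots and tests of depths $1,\dots,j+1$. This does not change the gain. Delete those last tests, move the $i$th of the $k$ remaining letters to the right by $(k+1-i)N!$, and append the tests again. For large $N$ this reverses the order of the $k$ letters.

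As $N\to\infty$ we have $y^{N!}\to1$ modulo $z^{j+2}$. So the linear equations of the new word converge to those of the old word read backwards. The latter form a square system with a unique solution, which multiplies the state by $\mu^{-1}$. Hence $\mu^{-1}$ is a limit of gains.

Applying this to $\mu\alpha$ gives $\tilde\mu\in\Gamma_{j+1}\cap(\mu\alpha)^{-1}\mathcal U$, and then $\mu^{-1}\in\tilde\mu\alpha\,\mathcal U\subseteq\Gamma_{j+1}$. So $\Gamma_{j+1}$ is a group containing $\mathcal U$.

\emph{Step 5: some gain is small at every prime dividing $m$.} Write $y=e^w$, and let $\kappa_0$ be a pulse of order $j-2$. Two translates of $\kappa_0$ at distance $2d_i$, followed by a test of depth $j-1$, form a pulse of order $j-1$. Take two of these, with $d_1\ne d_2$ and centers at distance $t$, followed by a test of depth $j$. The result is a pulse of order $j$, proportional to a translate of
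\[
\kappa_0\Bigl(\frac{\sinh d_1w}{d_1}-e^{tw}\frac{\sinh d_2w}{d_2}\Bigr)
=-tw^2\kappa_0\Bigl(1+\Bigl(\frac t2+\frac{d_2^2-d_1^2}{6t}\Bigr)w+\cdots\Bigr).
\]
Use it as the first pulse in Step 2, with $t=N!$ and all else fixed. Then $\chi_1\to\infty$ at every prime dividing $m$, so the gain \eqref{e:gain} tends to zero at these primes.

\emph{Step 6: conclusion.} By Steps 4 and 5, the ring generated by $\Gamma_{j+1}$ contains $m\mathcal O_{(m)}$ and an element of negative valuation at every prime dividing $m$. It is therefore $E$. Since $1-m\in\Gamma_{j+1}$, Lemma~\ref{l:lift} shows that $(j+1,j+2)$-devices of gain $1$ have arbitrary offsets. Formula \eqref{e:gain}, with $j+1$ in place of $j$, now gives $\Gamma_{j+2}=E^*$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:zero}}
In each case we show that $X$ is recurrent. Fix $J$, $C$, and $r$. We will choose a denominator $D$, for a set $U_0$ containing every $u$ that occurs in $C$, and elements $u_k\in U$ such that $b_k=Da_{u_k}$ has a pole of order exactly $k$ at $y=1$. Set
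\[
\varphi_k(c)=-\Res_{y=1}b_kc\,dy/y.
\]
If $s$ is far to the right of the support of $c$, then the value of the test $(u_k,s)$ on $Dc$ is $\varphi_k(y^{-s}c)$ plus a contribution from the other poles of $b_k$ in $K^*$.

We \emph{realize} a word by auxiliary knots and tests as follows. A knot at $t$ becomes $d+1$ consecutive knots and a guard, which together add an undetermined multiple of $y^tD$. A test of depth $k$ at $s$ becomes the test $(u_k,s)$. Suppose the depths are bounded and $\Delta$ is large. If the $b_k$ have no other poles in $K^*$, then the realization acts on $Dc$ exactly as the word acts on $c$.

\begin{proof}[Proof of Theorem~\ref{t:zero}(2)]
Let $v$ be the primitive generator of a ray of multiplicity one, and take $U=\{u:v(u)\le0\}$. Choose a monomial $y$ with exponent in $v^\perp$ such that $\ord_Py\ne0$ whenever $v_P\notin\mathbb Rv$.

Multiplicity one means that $\inn_v(I)$ meets the ring of Laurent polynomials with exponents in $v^\perp$ in a maximal ideal \cite[\S3.4]{MSt}. After translating $X$, it follows that $I$ contains $y-1$ plus terms $x^u$ with $0<v(u)\le\ell_0$, for some $\ell_0$. Hence $y(P)=1$ whenever $v_P\in\mathbb R_{>0}v$, and $\Sigma=\{1\}$.

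Let $o(\ell)$ be the largest pole order at $1$ of an $a_u$ with $-\ell\le v(u)\le0$. It is finite by the proof of Lemma~\ref{l:poles}, and unbounded by that lemma. The relation above gives $o(\ell)\le o(\ell-1)+1$ for $\ell\ge\ell_0$. So every large integer is the pole order at $1$ of some $a_u$ with $u\in U$. We can thus choose $D$ and the $u_k$ so that $1$ is the only pole of $b_k$ in $K^*$.

The $\varphi_k$ are all defined over one number field, and rescaling them does not change the tests. By Propositions~\ref{p:GL} and~\ref{p:number} there is $j$ such that $S_{j,\nu}$ is a group for all $\nu>j$ and all $\Delta$.

Follow each station by $d+j$ consecutive auxiliary knots out of the range of $C$, a guard, and, after a gap of $\Delta$, tests of depths $1,\dots,j$. If the incoming polynomial lies in $\langle Dz^j\rangle$, then station $\sigma$ adds $y^{q_\sigma}D\tilde c_\sigma$. Here $c\mapsto\tilde c$ is an injective linear map from $K^J$ to $\langle z^j\rangle$ that does not depend on $\Delta$. Choose $\nu$ so that the induced map to $H_{j,\nu}$ is injective. The functionals $\varphi_\nu(y^{-s}\,\cdot\,)$ span the dual of $H_{j,\nu}$, so we can choose $|J|$ values of $s$ for which they define an invertible map $B$ on $K^J$.

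Now fix a large $\Delta$. Choose $e$ so large that a station at $0$ with its auxiliary knots and tests, and the chosen values of $s$, lie in $[-e+\Delta,e-\Delta]$. Take a device with transfer map $y^{2e}$, of length $\ell$, and put $q_\sigma=\sigma(\ell+2e)$. Realize a copy of the device in each interval $[q_\sigma+e,q_{\sigma+1}-e]$ for $0\le\sigma\le r$. Take as final tests the $(u_\nu,s+q_{r+1})$.

The auxiliary system is block triangular with invertible diagonal blocks, and the guards give (R1). The transfer map from $q_\sigma$ to $q_{\sigma+1}$ is $y^{-e}y^{2e}y^{-e}=1$. Hence $B_\sigma=B$ for all $\sigma$, which gives (R2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:zero}(1)]
By Theorem~\ref{t:padic} we may assume that the valuation ring $R$ contains $\Q$. Choose a triangle of the triangulation with a side that lies on the boundary of the Newton polygon and ends at a vertex of the polygon. After a monomial change of coordinates and a translation, $X$ is defined by
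\[
f=\sum_{i=0}^\delta f_i(y)x^i\equiv1-y-x\pmod\pi,\qquad f_0=(1-y)\prod_\rho(1-y/\rho).
\]
Here $|\pi|<1$, the $f_i$ lie in $R[y^{\pm1}]$, and each $1/\rho$ lies in $\pi R$.

Take $w_i=x^{i-1}$, and let $U$ be the half-plane in which the exponent of $x$ is at most zero. Write $a_k=\lambda(x^{-k})$. The recurrence $\sum_if_ia_{k-i}=0$, with $a_0=1$ and $a_{-1}=\dots=a_{1-\delta}=0$, shows that $f_0^ka_k$ lies in $R[y^{\pm1}]$ and is congruent to $1$ modulo $\pi$. Let $D$ be the denominator of $\{x^{-1},\dots,x^{-k_0}\}$ for a large $k_0$. It is $z^{k_0}$ times a product of factors $1-y/\rho$. Take $b_k=Da_{k_0+k}$. Then $\varphi_k$ is defined over $R$, and is congruent modulo $\pi$ to the functional of Example~\ref{x:pascal}.

Fix $\nu$ and $\Delta$. Consider the words that are $(1,\nu)$-devices for Example~\ref{x:pascal}, and are empty or end in a test of depth one. Any device acquires this form, without changing its map $g$, when we append a knot and such a test. For our $\varphi_k$ these words have systems that are invertible over $R$, so they are again devices. Their transfer maps form a monoid $S\subseteq\GL_{\nu-1}(R)$, whose reduction modulo $\pi$ is $\GL_{\nu-1}(\Q)$.

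We claim that the image of $S$ in $\PGL_{\nu-1}(R/\pi^N)$ is a group for every $N\geq1$. The kernel of reduction from $\pi^{N+1}$ to $\pi^N$ is the additive group of matrices over $\pi^NR/\pi^{N+1}R$ modulo scalars. The sum of the conjugates of a matrix by all signed permutation matrices is scalar. So the claim follows by induction from Lemma~\ref{l:twirl}. In particular, for every $e$ some element of $S$ is congruent modulo $\pi^N$ to a unit times $y^{2e}$.

Now repeat the construction from case (2), with $j=1$ and this device. The choices of $\nu$ and $B$ are made first, and do not depend on $N$ or $\Delta$. The guards give (R1) exactly, as before. The other poles of the $b_k$ have absolute value greater than one. So, given $N$, we can choose $\Delta$ so that their contributions to all tests of depth at most $\nu$ are $O(\pi^N)$.

After the guards are eliminated, the auxiliary system is therefore congruent modulo $\pi^N$ to a block triangular system over $R$ whose diagonal blocks are invertible over $R$. The inputs from the stations are bounded independently of $N$. Hence each $B_\sigma$ is a unit multiple of $B$ plus $O(\pi^N)$, and (R2) holds for large $N$.
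\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:strata}]
Suppose that $Y\in\Hilb$ has the same tropical ideal as the closure of a curve $X$. Then $Y\cap T$ has the same tropical ideal as $X$, so the two are equivalent. The closure of $Y\cap T$ then has the same Hilbert polynomial as $Y$, and so equals $Y$. For (1), two isometric embeddings of $\Q_p$ into $L$ agree by continuity, so equivalence means lying in one orbit. For (2), two embeddings of $\Qbar$ into $L$ differ by an automorphism of $\Qbar$, and two subschemes over $\Qbar$ that are translates over $L$ are translates over $\Qbar$. The reverse inclusions are immediate.
\end{proof}

\subsection{Discussion of other curves}
The integrality hypothesis cannot be dropped from Theorem~\ref{t:padic}.

\begin{example}
Let $p$ be odd, and let $I_c=\langle(y-1)(y-c)\rangle\subseteq\Q_p[x^{\pm1},y^{\pm1}]$. The valuated matroid of $I_c$ is a direct sum of matroids of rank two, with Pl\"ucker coordinates $c^i-c^j$. For both $c=p$ and $c=2p$ these have valuation $\min(i,j)$ when $i\neq j$. So $\trop(I_p)=\trop(I_{2p})$, although the two ideals are not equivalent.
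\end{example}

In residue characteristic zero, Theorem~\ref{t:zero} does not cover all curves. Its proof needs a single dominant pole, at which $y$ acts unipotently, and it needs the functionals $\varphi_k$ or their reductions to be defined over a number field. The first case left open is a general plane conic over $\Q$ with the trivial valuation, for which all rays have multiplicity two. We do not know whether such a conic is determined by its tropical ideal.

\end{document}
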